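\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\am}{am}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\title[Global minimisers of length-penalised elastica]{Global minimisers of Euler's elastica problem with length penalisation}
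\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the global minimisers of the length-penalised bending energy among clamped planar curves, for arbitrary boundary data. There are never more than three, and three can occur. When the endpoints are not too close, we give a necessary and sufficient condition for an elastica in general position to be minimal. As an application we find the sharp range of the Miura--Wheeler theorem on elasticae with monotone curvature.
\end{abstract}

\maketitle

\section{Introduction}

Euler's elastica problem has two classical forms. In the first, one minimises the bending energy $\B[\gamma]=\int_\gamma k^2\,ds$ among planar curves of given length. In the second, the length is free, and for a given $\lambda>0$ one minimises
\[
\En^\lambda[\gamma]=\int_\gamma(k^2+\lambda)\,ds .
\]
Here $k$ is the signed curvature and $s$ the arc-length. The second form describes a rod under tension. It is also Mumford's model of contour completion \cite{Mum}, whose minimal paths are widely computed in image analysis \cite{CMC}. Its critical points are the \emph{$\lambda$-elasticae}, the solutions of $2k''+k^3-\lambda k=0$. These curves are explicit, but it has remained unclear which of them are minimal and how many minimisers a boundary value problem can have.

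In this paper we treat these questions for the length-penalised problem under the \emph{clamped boundary condition}. The admissible curves are the arc-length parametrised $W^{2,2}$ curves $\gamma:[0,L]\to\R^2$, of any length $L>0$, with prescribed endpoints and end tangents. After a rigid motion, the condition reads
\begin{equation}\label{eq:bc}
\begin{gathered}
\gamma(0)=0,\qquad \gamma(L)=P=(x,y)=\ell(\cos\beta,\sin\beta),\\
\gamma'(0)=T_0=(\cos\tfrac\Delta2,-\sin\tfrac\Delta2),\qquad \gamma'(L)=T_1=(\cos\tfrac\Delta2,\sin\tfrac\Delta2),
\end{gathered}
\end{equation}
with $\Delta\in[0,2\pi)$. By a reflection and a reversal we may assume $\beta\in[0,\pi]$. The \emph{turning} $\int_\gamma k\,ds$ of an admissible curve lies in $\Delta+2\pi\mathbf Z$. A \emph{minimiser} always means a minimiser of $\En^\lambda$ among all admissible curves, whatever their turning.

Our first result holds without any assumption on the data.

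\begin{theorem}\label{thm:count}
For every $\lambda>0$ and every clamped boundary condition there are at most three minimisers. For every $\ell>0$, some boundary condition with endpoint distance $\ell$ has exactly three. Two distinct minimisers can have the same turning, but only if $\ell\sqrt\lambda<5/2$.
\end{theorem}

Little was known in this direction. Born's argument \cite{Born} gives the stability of convex arcs, and Miura and Yoshizawa \cite{MY} found necessary conditions for minimality. Miura \cite{M20} proved uniqueness in a singular limit $\lambda\to\infty$. The closest work is that of Miura and Wheeler \cite{MW}, who proved unique minimality for a class of elasticae with monotone curvature. The structure of the set of data with a unique minimiser is raised as an open problem in \cite{M24}.

For the fixed-length problem, Sachkov \cite{S1,S2} and Sachkov--Sachkova \cite{SS} reduced the search for minimisers to two candidates for generic data, and Ardentov \cite{Ar} studied the competition between them numerically. We rely on \cite{S1,S2,SS}. These results do not bound the number of minimisers once the length is free, because the least bending energy need not be convex in the length. A short and a long elastica of the same turning can then both be minimal, as Theorem \ref{thm:count} shows. For variable length and $\lambda=0$, see \cite{BJ,CD}.

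Our second result identifies the minimisers. By scaling we take $\lambda=1$. An elastica is called \emph{reduced} if it is shorter than an explicit length, at most one period of its curvature (Definition \ref{def:reduced}). Let $\cS=\cS(\Delta,P)$ be the set of reduced $1$-elasticae that satisfy \eqref{eq:bc} and have turning $\Delta$.

\begin{theorem}\label{thm:synthesis}
Let $\lambda=1$, $\Delta\in(0,2\pi)$ and $\ell>0$. There is an angle $\beta_c=\beta_c(\Delta,\ell)\in[0,\pi]$, with $\beta_c(\Delta,\ell)+\beta_c(2\pi-\Delta,\ell)=\pi$, such that the following hold for $\beta\in(0,\pi)$.
\begin{enumerate}[\upshape(a)]
\item Every minimiser has turning $\Delta$ or $\Delta-2\pi$. A minimiser of turning $\Delta$ exists if and only if $\beta\le\beta_c$, and one of turning $\Delta-2\pi$ exists if and only if $\beta\ge\beta_c$.
\item Let $\beta\le\beta_c$. If $\beta\ge\pi/2$, the only minimiser of turning $\Delta$ is the shortest member of $\cS$. If $\beta\le\pi/2$, then $\cS$ has at most three members. The minimisers of turning $\Delta$ are then found by comparing the energies of the shortest and the longest member.
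\item If $\ell\ge5/2$, then $\cS$ has exactly one member, $\beta_c\in(0,\pi)$, and $\beta_c$ is real-analytic in $(\Delta,\ell)$.
\end{enumerate}
\end{theorem}

Minimisers of turning $\Delta-2\pi$ are the mirror images of those for the data $(2\pi-\Delta,\ell,\pi-\beta)$. The remaining data, with $y=0$ or $\Delta=0$, are treated in Section \ref{sec:special}.

\begin{corollary}
Consider a $1$-elastica of turning $\Delta\in(0,2\pi)$ that satisfies \eqref{eq:bc} with $\beta\in(0,\pi)$ and $\ell\ge5/2$. It is a minimiser if and only if it is reduced and $\beta\le\beta_c$. In that case it is the only minimiser if and only if $\beta<\beta_c$.
\end{corollary}

\begin{remark}
The angle $\beta_c$ is the root of a strictly monotone difference of two energies, when that difference changes sign. We do not have a closed formula for it, nor for the set where the two candidates in (b) tie.
\end{remark}

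Finally we return to monotone curvature. Theorem 1.2 of \cite{MW} states that a $\lambda$-elastica with non-constant monotone curvature is the unique minimiser for its own data, unless it is wavelike with elliptic parameter $m<m_0\approx0.8261$. Whether this restriction is optimal was left open there. It is not, and we find the exact threshold.

\begin{theorem}\label{thm:monotone}
There is $m_c\in(0.52,0.525)$ with the following properties for every $\lambda>0$. A $\lambda$-elastica with non-constant monotone curvature is the unique minimiser for its own data, unless it is wavelike with $m\le m_c$. The wavelike arc between two consecutive vertices is one of exactly three minimisers if $m=m_c$, and is not a minimiser if $m<m_c$.
\end{theorem}

We now explain the idea of the proof. By \cite{SS}, the candidates with given data and turning form a one-parameter family indexed by length. We must count those with multiplier $\lambda=1$, which is a transcendental problem. The key observation is that all of them lie on one \emph{conic} in the plane of the two end curvatures. Along this conic the action satisfies a second-order linear differential equation whose source term is \emph{algebraic}. A maximum principle then reduces the count to the quasi-concavity of that term, which we prove when $x\ge0$. Counting zeros through a Picard--Fuchs equation is a familiar device in the theory of Abelian integrals. When $x\le0$ we argue differently, and show that every solution but the shortest loses to an explicit curve made of a circular arc and segments.

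\section{Preliminaries}

We write $\En=\En^1$, $T=(\cos\theta,\sin\theta)$ for the unit tangent, $N=T^\perp$ for its counterclockwise rotation by $\pi/2$, and $[f]=f(L)-f(0)$. Subscripts $0$ and $1$ refer to the two ends. Put
\[
\sigma=\sin\tfrac\Delta2,\quad \chi=\cos\tfrac\Delta2,\quad u=\tfrac12(k_0+k_1),\quad \delta=\tfrac12(k_0-k_1),\quad \Omega=k_0k_1 .
\]
Let $\A(\Delta,P)$ be the set of admissible curves of turning $\Delta$. The reflection $x\mapsto-x$ identifies the admissible curves of turning $\Delta-2\pi$ with $\A(2\pi-\Delta,(-x,y))$.

Minimisers exist and are smooth $1$-elasticae. Suppose that data converge to data which are neither closed nor those of a segment. Then the corresponding minimisers have a subsequence converging smoothly to a minimiser \cite[Section 1.2]{M24}. We call this fact \emph{compactness}.

Along a $\lambda$-elastica the vector $J=(k^2-\lambda)T+2k'N$ is constant. Thus
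\begin{equation}\label{eq:J}
k^2=\lambda+J\cdot T,\qquad \B=\lambda L+J\cdot P,\qquad J\cdot P^\perp=-4\delta .
\end{equation}
In a family of elasticae with fixed end tangents, the first variation formula gives
\begin{equation}\label{eq:var}
\dot\B=-\lambda\dot L-J\cdot\dot P .
\end{equation}
For any curve, and any vector $J$ with $1+J\cdot T\ge0$ along it,
\begin{equation}\label{eq:cal}
\En=-J\cdot P+\int(k^2+1+J\cdot T)\,ds\ \ge\ -J\cdot P+2\int\sqrt{1+J\cdot T}\,|d\theta| ,
\end{equation}
with equality if and only if $k^2=1+J\cdot T$. Applying \eqref{eq:cal} to two convex $1$-elasticae, each with the vector $J$ of the other, shows that \emph{$\A(\Delta,P)$ contains at most one convex $1$-elastica}. This use of the angle as a variable goes back to Born \cite{Born}; see also \cite{M20}.

\subsection*{Reduced elasticae}
An elastica is straight, circular, orbitlike, borderline or wavelike. We use the conventions of \cite[Theorem 2.4]{MW}. Only wavelike elasticae have inflections. They are similar to arcs $\gamma_w|_{[\tau-p,\tau+p]}$ of
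\[
\gamma_w(s)=\big(2E(\am s)-s,\ -2\sqrt m\cn s\big),\qquad m\in(0,1),
\]
whose curvature $2\sqrt m\cn s$ has period $4K=4K(m)$. Let $m_0$ be the root of $2E(m)=K(m)$, and put
\[
f(p)=\sn p\dn p-(2E(\am p)-p)\cn p .
\]
Let $p_1=2K$ if $m\le m_0$. If $m>m_0$, let $p_1\in(K,2K)$ be the first positive zero of $f$. In both cases $f>0$ on $(0,p_1)$.

\begin{definition}\label{def:reduced}
An elastica is \emph{reduced} if it is wavelike with $p<p_1$, or borderline, or orbitlike or circular with turning in $(-2\pi,2\pi)$. It is \emph{weakly reduced} if these conditions hold with non-strict inequalities.
\end{definition}

\begin{theorem}[\cite{S1,S2}, {\cite[Sections 2--5]{SS}}]\label{thm:SS}
A non-straight minimiser of $\B$ with fixed length and clamped ends is weakly reduced.

Let $\cR$ be the set of reduced elasticae, with any multiplier, that lie in some $\A(\Delta,P)$ with $0<\Delta<2\pi$ and $y>0$. Its members satisfy $\delta>0$. In the coordinates $(J,k_0,L)$, taken in the initial frame, $\cR$ is open and connected. The map $\gamma\mapsto(\Delta,P,L)$ is a diffeomorphism from $\cR$ onto $\{0<\Delta<2\pi,\ y>0,\ \ell<L\}$. Every fixed-length minimiser with such data and turning $\Delta$ belongs to $\cR$.
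\end{theorem}

The set $\cR$ is the domain $L_1$ of \cite{SS}. It follows that a minimiser has turning $\Delta$ or $\Delta-2\pi$ if $\Delta\neq0$, and turning $0$ or $\pm2\pi$ if $\Delta=0$.

\subsection*{Wavelike arcs}
For a wavelike $1$-elastica put $r=|J|$, $\eps=1/r=2m-1\in(0,1)$, $v=\sqrt\eps$ and $e_J=J/r$. Let $\vt$ be the angle from $J$ to $T$. Then
\[
k^2=1+r\cos\vt,\qquad |\vt|\le\vt_*:=\arccos(-\eps),\qquad \vt_0=\psi-\tfrac\Delta2,\quad \vt_1=\psi+\tfrac\Delta2
\]
for some angle $\psi$. Write $P=Xe_J+Ye_J^\perp$, so that $Y=4\delta/r$.

Let $\Lambda=\sqrt{2\eps}$ and $\Gamma=2\sqrt m/(1-m\sn^2\tau\sn^2p)$. The addition theorems for elliptic functions give
\begin{equation}\label{eq:add}
\begin{aligned}
\sigma&=\Gamma\cn\tau\sn p\dn p,& \Lambda u&=\Gamma\cn\tau\cn p,\\
\sin\psi&=\Gamma\sn\tau\dn\tau\cn p,& y&=2\Lambda\Gamma\sn\tau\dn\tau\,f(p).
\end{aligned}
\end{equation}
For $p\ne K$ they also give
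\begin{equation}\label{eq:hb}
P=he_1+be_J,\qquad \chi=\cos\vt_p+\tfrac18rh^2(1-\cos\psi),
\end{equation}
where
\[
h=\frac{2\Lambda\sn p\dn p}{\cn p},\qquad b=-\frac{2\Lambda f(p)}{\cn p},\qquad \vt_p=2\arcsin(\sqrt m\sn p).
\]
Note that $h=2\sigma/u$ when $u\neq0$. The numbers $h$ and $b$ do not depend on $\tau$, so $g:=h+b$ is the value of $X$ for the symmetric arc $\tau=0$.

The wavelike members of $\cR$ have $0<\tau<K$. Let $\cR_0$ be the set of reduced wavelike arcs with $\tau=K$; these have $\Delta=0$ and $y>0$. A wavelike member of $\cR\cup\cR_0$ is called \emph{long} if $p>K$. A long arc has $h<0<b$, $\psi<0$ and $k_1\le-|k_0|$. It has one inflection if $k_0>0$, and two if $k_0\le0$. A member of $\cR$ is long if and only if $u<0$.

\subsection*{Half periods}
Let $\B_*,L_*,\En_*,X_*$ be the values of $\B,L,\En,X$ on a half period ($p=K$). They depend only on $\eps$. The function
\[
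\Phi(\eps)=\int_0^{\vt_*}\sqrt{\eps+\cos\vt}\,d\vt=2\sqrt2\,\big(E(m)-(1-m)K(m)\big)
\]
satisfies $4(1-\eps^2)\Phi''=\Phi$. Hence $\Phi=\sum c_n\eps^n$ with
\[
c_0=1.19814\ldots,\quad c_1=\frac{\pi}{2c_0}=1.31102\ldots,\quad c_{n+2}=\frac{(2n-1)^2}{4(n+1)(n+2)}\,c_n .
\]
We have $\B_*=2\Phi/v$, $L_*=4v\Phi'$ and $X_*=\eps(\B_*-L_*)$. The function $w(r):=2\B_*$ satisfies $w'=X_*$ and $4(r^2-1)(rw')'=rw$. Truncating the series gives
\begin{gather}
\En_*=2\sum_{n\ge0}(2n+1)c_nv^{2n-1}\ge\frac{2.396}v+7.866v+1.49v^3>8.68,\label{eq:Estar}\\
\B_*>5,\qquad L_*\ge5.24v,\qquad X_*=2v\Big(c_0-\sum_{n\ge1}(2n-1)c_n\eps^n\Big)<0.844 .\label{eq:Xstar}
\end{gather}
Moreover $X_*\le0$ only if $m\ge m_0$, in which case $r<1.6$. Since $3c_1\eps+15c_2\eps^2>c_0$ at $\eps=0.265$,
\begin{equation}\label{eq:w''}
w''>0\quad\text{for }\eps\ge0.265 .
\end{equation}

Now let $\eps\le0.265$. Then
\[
\nu:=\int_{\pi/2}^{\vt_*}\frac{|\cos\vt|}{|k|}\,d\vt\le\frac{4\eps^2}{3\sqrt{1-\eps^2}}\le1.39\eps^2 .
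\]
An arc with $K\le p\le2K$ satisfies $X_*-2\nu\le X\le2X_*+2\nu$. Since $(2n-1)c_n\le0.45$ for $n\ge2$, we obtain
\begin{equation}\label{eq:Xbound}
1.23v\le X<1.884\qquad\text{if }\eps\le0.265\text{ and }K\le p\le2K .
\end{equation}
The same bounds hold for $g$.

\section{The Jacobian of the endpoint map}

Keep $T_0$ fixed, and define the analytic function
\[
\cJ=\frac12\det\frac{\partial(P,\lambda,\theta(L))}{\partial(J,k_0,L)}
\]
on the space of elasticae. Its sign is invariant under dilations.

The map $(J,k_0,L)\mapsto(J,\lambda,\theta(L))$ has Jacobian $2\Omega$. So if $\Omega\ne0$, the nearby elasticae with the same end tangents are parametrised by $(J,\lambda)$. The \emph{action} $A:=2\B$ is a sum of integrals $2\int\sqrt{\lambda+J\cdot T}\,|d\theta|$, whose limits are fixed angles or zeros of the integrand. Therefore $\nabla_JA=P$ and $\partial_\lambda A=L$, and
\[
\cJ=\Omega\det H,\qquad H:=\nabla_J^2A=\partial P/\partial J .
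\]
A subarc on which $k\ne0$ contributes $-\frac12\int T\otimes T\,|k|^{-3}|d\theta|$ to $H$.

For $0<\Delta<2\pi$ and $y>0$, Theorem \ref{thm:SS} gives an analytic family $\gamma_L\in\cR\cap\A(\Delta,P)$, $L>\ell$, with multipliers $\lambda(L)$. Thus $\cS=\{\gamma_L:\lambda(L)=1\}$.

\begin{lemma}\label{lem:path}
We have $\partial_L\B[\gamma_L]=-\lambda(L)$ and $\partial_\beta\B[\gamma_L]=4\delta>0$. The derivative $\lambda'(L)$ has the sign of $-\cJ[\gamma_L]$.
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq:J} and \eqref{eq:var}. By Cramer's rule, $\lambda'=2\cJ/\hat\cJ$, where $\hat\cJ=\det\partial(P,L,\theta(L))/\partial(J,k_0,L)$. By Theorem \ref{thm:SS}, $\hat\cJ$ has constant sign on $\cR$. On an arc with $k>0$ it equals $2\Omega\det\nabla^2_{(J,\lambda)}A$, and this $3\times3$ Hessian is negative definite. Hence $\hat\cJ<0$.
\end{proof}

\begin{lemma}\label{lem:H}
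For a wavelike $1$-elastica with $\Omega\neq0$, put $G=[k+1/k]$ and $Z=X-[\sin\vt/k]$. In the frame $(e_J,e_J^\perp)$,
\begin{equation}\label{eq:H}
H_{12}=\frac G{r^2},\qquad H_{22}=\frac Zr,\qquad (r^2-1)(X+rH_{11})=\frac{rA}4-\Big[\frac{\sin\vt}k\Big].
\end{equation}
Consequently,
\begin{equation}\label{eq:det}
2r^2(r^2-1)\det H=r(L-rX)Z+2Z^2-2(1-\eps^2)G^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first two identities follow by differentiating $Y=-2[k]/r$ under scalings and rotations of $J$. For the third, note that $k=\sqrt{1+r\cos\vt}$ satisfies
\[
4(r^2-1)\partial_r(r\partial_rk)=rk-2\partial_\vt(\sin\vt/k).
\]
The action is a multiple of $w$ plus two terms $\pm2\int_0^{\vt_i}|k|\,d\vt$, and $w$ solves the homogeneous equation. This gives the third identity. Inserting $A=2(L+rX)$ yields \eqref{eq:det}.
\end{proof}

The quantity
\[
W:=\Omega rZ=\Omega\,J\cdot P+J\cdot(k_0N_1-k_1N_0)
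\]
makes sense also when $\Omega=0$. The next lemma locates the arcs on which $\lambda'\geq0$.

\begin{lemma}\label{lem:locate}
If a $1$-elastica in $\cR\cup\cR_0$ has $\cJ\le0$, then it is long, $\eps<0.265$ and $W>0$.
\end{lemma}

\begin{proof}
{\it Convex arcs.} If $k>0$, then $H$ is negative definite and $\cJ>0$. As $k_1\downarrow0$, both $k_1H(T_1,T_1)$ and $H(N_1,N_1)$ have negative limits, while $H(T_1,N_1)$ stays bounded. So $\cJ>0$ also when $k_1=0$.

{\it Arcs with $k_0>0>k_1$.} Moving $J$ perpendicularly to the tangent at the inflection leaves that tangent fixed. Hence $H$ is negative in this direction, and $\cJ>0$ as soon as $H$ also has a positive direction. For a half period, $H_{11}=w''$ and $H_{22}=X_*/r$, and one of these is positive by \eqref{eq:w''}. Shortening an arc while keeping its inflection increases $H$. So $\cJ>0$ whenever $p\le K$.

{\it Long arcs with $\eps\ge0.265$.} We regard $b$ as a function of $(r,h)$. From the symmetric arc,
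\[
|h|=\frac{2\sin\vt_p}{\sqrt{1+r\cos\vt_p}},\qquad b=|h|+2X_*-2\int_0^{\vt_p}\frac{\cos\vt}{|k|}\,d\vt .
\]
Put $C(h)=(1-h^2/4+r^2h^4/64)^{1/2}$, which equals $\cos\vt_p+rh^2/8$. Differentiating in $\vt_p$ gives $\partial b/\partial|h|=rh^2/(8C)$. Hence
\[
b=2w'+\int_0^{|h|}\frac{rt^2}{8C(t)}\,dt,\qquad b_r=2w''+\int_0^{|h|}\frac{t^2(1-t^2/4)}{8C(t)^3}\,dt .
\]
As $|h|\to\infty$ we have $b-|h|\to w'$, so the last integral tends to $-w''$. That integral first increases and then decreases. Therefore $b_r>w''>0$, and $H_+:=\operatorname{diag}(b_r,b/r)$ is positive definite.

Let $\Delta>0$ and $n=k_1T_0+k_0T_1$. Differentiating \eqref{eq:hb} and $h=2\sigma/u$ gives
\[
H=H_+-\frac h{4u\Omega}\,(e_1+b_he_J)\otimes n .
\]
As $H$ is symmetric, the last two vectors are parallel. Their $e_J^\perp$-components are $\sin\psi$ and $2uC\sin\psi$, by \eqref{eq:hb} and $4\delta=rh\sin\psi$. Thus
\[
H=H_++\frac{|h|}{8u^2C\,\Omega}\,n\otimes n .
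\]
If $\Omega\ge0$, this gives $\cJ>0$. If $\Omega<0$, then $H=H_+$ in the direction $n^\perp$, so $H$ has a positive direction and again $\cJ>0$. Since $H_+$ does not depend on $\tau$, a positive direction persists in the limit $\tau\uparrow K$. This covers $\cR_0$.

{\it The sign of $W$.} Let $\cJ\le0$, so that the arc is long and $\eps<0.265$. If $k_0>0$, then $H$ is negative semidefinite and $G\ne0$, so $Z<0$ and $W>0$. If $k_0<0$, then $Z>0$, because $X>0$ and $\sin\vt/|k|$ increases with $\vt$. If $k_0=0$, then $W=r|k_1|\sin\vt_*>0$.
\end{proof}

\section{Counting solutions when $x\ge0$}

\begin{proposition}\label{prop:count}
Let $0<\Delta<2\pi$, $x\ge0$ and $y>0$. Then at most one member of $\cS$ has $\cJ\le0$.
\end{proposition}

We use the following form of the maximum principle.

\begin{lemma}\label{lem:max}
Let $1<r_1<r_2$, and let $\Sigma\in C^2[r_1,r_2]$ satisfy $\Sigma'(r_1)=\Sigma'(r_2)=0$ and
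\begin{equation}\label{eq:ode}
4(r-1/r)(r\Sigma')'=\Sigma-Q .
\end{equation}
If $Q\ge\Sigma_0:=\min_i\Sigma(r_i)$ on $[r_1,r_2]$, then $Q$ is constant.
\end{lemma}

\begin{proof}
The function $\Sigma-\Sigma_0$ is a supersolution of the homogeneous equation and is non-negative at both ends. Hence it is non-negative throughout. At one end it vanishes together with its derivative, so it vanishes identically by Hopf's lemma.
\end{proof}

\subsection*{The conic}
Put
\[
\begin{gathered}
\xi=\frac x{2\sigma}\ge0,\quad \eta=\frac y{2\sigma}>0,\quad \rho^2=\xi^2+\eta^2,\quad \kappa=\frac\chi\sigma,\quad \mu=\frac\kappa\eta,\\
U=-u,\qquad z=\frac{1+\xi U}\eta,\qquad t=\xi z+\eta U=\frac{\xi+\rho^2U}\eta .
\end{gathered}
\]
When $\delta>0$, the three relations $k_i^2=1+J\cdot T_i$ and $J\cdot P^\perp=-4\delta$ are equivalent to
\begin{equation}\label{eq:conic}
J=\frac{2\delta}\sigma\,(z,U),\qquad U^2+\delta^2=1+2\kappa\delta z .
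\end{equation}
The second equation defines a conic in the $(\delta,U)$-plane. On it $\Omega=U^2-\delta^2$ and $J\cdot P=4\delta t$.

At every point of the conic with $\delta,U>0$ we define $X,Z,G,W$ by the earlier formulae, using the \emph{prescribed} vector $P$. Put
\begin{equation}\label{eq:Q}
Q=3rX-\frac{4Z}r+\frac{4(1-\eps^2)G^2}{rZ}.
\end{equation}
The vector $D=P+N_1/k_1-N_0/k_0$ has components $(Z,-G/r)$ in the frame $(e_J,e_J^\perp)$. Hence $Q=3J\cdot P-4(|D|^2-G^2)/(J\cdot D)$. Since $k_0N_1-k_1N_0=2(\sigma U,\chi\delta)$, expansion gives
\begin{gather*}
W=\Omega\,J\cdot D=4\delta F,\qquad F:=t\Omega+U\zeta,\qquad \zeta:=z+\kappa\delta,\\
\tfrac14\Omega(|D|^2-G^2)=\sigma^2(1+2\xi U+2\kappa\eta\delta+\rho^2\Omega)+\delta^2(2-\Omega).
\end{gather*}
With $V:=F/U$ we have
\begin{equation}\label{eq:V}
\eta V=1+2\xi U+\kappa\eta\delta+\rho^2\Omega-\xi\delta^2/U ,
\end{equation}
and therefore
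\begin{equation}\label{eq:Qalg}
\frac Q{4\delta}=3t-\frac{\sigma^2\eta}{\delta^2U}-\frac{n}{UV},\qquad n:=2-\Omega+\sigma^2\Big(\frac{\kappa\eta}\delta+\frac\xi U\Big).
\end{equation}
At a wavelike member of $\cS$ we have $\En=2L+rX$, so \eqref{eq:det} becomes
\begin{equation}\label{eq:EQ}
4r^2(r^2-1)\cJ=W(\En-Q).
\end{equation}
By Lemma \ref{lem:locate}, a member of $\cS$ with $\cJ\le0$ thus satisfies
\begin{equation}\label{eq:ends}
U>0,\qquad F>0,\qquad \eps<0.265,\qquad Q\ge\En>8.68 .
\end{equation}

\begin{lemma}\label{lem:quasi}
Two distinct members of $\cS$ with $\cJ\le0$ are joined by an arc of the conic on which $U$ is a function of $\delta$, and on which $U$, $F$ and $R:=U-\mu\xi\delta$ are positive. On this arc $Q$ is non-constant, and is at least the smaller of its two end values.
\end{lemma}

\begin{proof}
Where $R>0$, differentiating the conic in $\delta$ gives
\[
RU'=\kappa z-\delta,\qquad RU''=-(1+U'^2-2\mu\xi U').
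\]
We shall repeatedly use that products of non-negative increasing convex functions are convex.

{\it Case $\kappa\ge0$.} On the conic, $\Omega=2UR-1-2\mu\delta$. If $R\le0$, then $t\Omega<-2\mu\delta t\le-2U\zeta$, so $F<0$. Both points therefore lie on the branch $R>0$, which is a graph over an interval $(0,\delta_+)$.

The function $\kappa z-\delta$ has derivative $-1$ at its zeros, and $\Omega-1=2\delta(\kappa z-\delta)$. So there is $\delta_1\in[0,\delta_+]$ such that $U'>0$ and $\Omega>1$ before $\delta_1$, while $U'<0$ and $\Omega<1$ after it.

We claim that $Q$ is strictly increasing on $(0,\delta_1)$. Regard $Q/4=3\delta t-\sigma^2\eta/(\delta U)-\delta n/F$ as a function of two independent variables with $\Omega\ge1$. Its second term increases in both variables. We have
\[
F\ge t+U\zeta,\qquad t\,U\zeta\ge U^2(1+\xi U),\qquad F^2\ge4t\Omega\,U\zeta\ge4\Omega^2 .
\]
Using $n\ge-\Omega$, $n_U\le-2U$, $F_U>0$ and $Uz_U\le\zeta$, we get
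\[
-\partial_U\frac nF\ge\frac{2UF-\Omega F_U}{F^2}=\frac{2U^2\zeta-\Omega(\zeta+Uz_U)-t_U\Omega^2}{F^2}\ge-\frac{t_U}4 .
\]
Hence $\partial_UQ>0$.

Next write $\delta n=-\delta\Omega+\delta n_1+\sigma^2\kappa\eta$, where $n_1=2+\sigma^2\xi/U$ lies in $[2,2(1+\xi U)]$. Since $F_\delta=\kappa U-2\delta t$,
\[
-\partial_\delta\frac{\delta n}F\ge-\frac{2\delta^2U\zeta+n_1(F+2\delta^2t)}{F^2}-\frac{2\kappa\eta\delta t}{F^2}.
\]
The first fraction is at most $n_1(\delta^2+1)/(U\zeta)\le n_1U^2/(U\zeta)\le2t$. The second is at most $t/2$, because $F^2\ge4t\kappa\delta U\ge4\kappa\eta\delta$. Hence $\partial_\delta Q>0$, which proves the claim.

On $(\delta_1,\delta_+)$ the functions $U$ and $t$ are decreasing and concave. The same holds for $\Omega$, since $\Omega'\le-2\delta$ and $\Omega''=2\mu\xi(2U'+\delta U'')-4$. By \eqref{eq:V}, $V$ is concave. It is also decreasing, because $\delta\ge\kappa z\geq\kappa/\eta$ gives $\eta V'\le\kappa\eta-2\rho^2\delta<0$. So $\{F>0\}$ is an interval.

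On the part of this interval beyond $\delta_1$, the term $(2-\Omega+\sigma^2\xi/U)/(UV)$ is convex, while $1/(\delta^2U)$ and $1/(\delta UV)$ are log-convex. Thus, by \eqref{eq:Qalg}, $(Q-c)/\delta$ is strictly concave there for every $c>0$. Together with the claim, this shows that $\{Q\ge c\}$ is an interval and that $Q$ equals $c$ on no subinterval. The lemma follows from \eqref{eq:ends}.

{\it Case $\kappa<0$.} Now $U$ is a decreasing function of $\delta$, with $R>0$ and $U^2+\delta^2\le1$. By \eqref{eq:V}, $V$ is decreasing and $V'\le\kappa$. So $F>0$ between the two points. Put $\alpha=\sigma^2|\kappa|\eta$.

We first collect bounds at the two points. Since $\Delta/2\le\vt_*$, we have $|\chi|\le0.265$ and $\sigma\ge0.964$. Since $\psi<0$, \eqref{eq:Xbound} gives $x\le X<2\sigma$, that is, $\xi<1$. From $\sigma r/2=\delta\sqrt{z^2+U^2}\le\delta z+\frac12$ we get $\delta z>1.3$. Hence $\eta\le2/z<2\delta$ and $\alpha<\delta$. It follows that $n>0$, so $12t\ge Q>8.68$ and $3t^2\ge1$.

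As $\xi<1$, we have $U''=-(1+\mu^2(1-\xi^2))/R^3<0$. So $t$ is concave, and the bounds $\alpha<\delta$ and $3t^2\ge1$ hold on the whole arc. By \eqref{eq:V},
\[
\eta V\le\frac{\eta^2(1+t^2)}{\rho^2},\qquad V'\le2tU'\le0,\qquad \eta V''\le2\rho^2U'^2 .
\]
Therefore $VV''\le2(1+t^2)U'^2\le2V'^2$. So $1/V$ and $\Pi:=1/(UV)$ are increasing and convex. Now
\[
3t-\frac Q{4\delta}=\Big\{\frac{\sigma^2\eta}{\delta^2U}+\Big(1-\frac\alpha\delta\Big)\Pi\Big\}+\frac{1/U-U}V+\Big(\delta^2+\frac{\sigma^2\xi}U\Big)\Pi .
\]
The last two terms are convex. The second derivative of the expression in braces is at least
\[
\frac{2\sigma^2\eta}{\delta^4U}+\frac{2\alpha\Pi'}{\delta^2}-\frac{2\alpha\Pi}{\delta^3}.
\]
If $V\ge|\kappa|\delta$, the first term dominates the third. Otherwise $\Pi'/\Pi\ge|\kappa|/V>1/\delta$, and the second term does. So $(Q-c)/\delta$ is again strictly concave for every $c>0$.
\end{proof}

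\begin{proof}[Proof of Proposition \ref{prop:count}]
Suppose there are two such members, and take the arc of Lemma \ref{lem:quasi}. Differentiating $\sigma^2r^2=4\delta^2(z^2+U^2)$ along it gives $\sigma^2(r^2)'=8\delta F/(\eta R)>0$. So $r$ is a regular parameter, and $r>1$ throughout.

The angles $\vt_i$ satisfy $\cos\vt_i\ge-\eps$, so by continuity they stay in $[-\vt_*,\vt_*]$. Each point of the arc therefore determines a unique wavelike $1$-elastica, shorter than a period, with vector $J$, end tangents $T_0,T_1$, end curvatures $k_0,k_1$ and turning $\Delta$. It depends smoothly on $r$, because $k_1\neq0$. Its chord is $\tilde Xe_J+Ye_J^\perp$, where $Y$ agrees with that of $P$ but $\tilde X$ may differ from $X$.

Put $\Sigma(r)=A-J\cdot P$. Then $\Sigma'=\tilde X-X$. At both ends of the arc, $\Sigma'=0$ and $\Sigma=\En\le Q$.

Where $k_0\ne0$, write $dJ/dr=e_J+j\,e_J^\perp$. Differentiating the condition that the two chords have the same $e_J^\perp$-component gives
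\[
H_{12}+j\big(H_{22}-(\tilde X-X)/r\big)=0 .
\]
Now apply \eqref{eq:H}, with $\tilde X$ in place of $X$. We find $j=-G/(rZ)$ and $\Sigma''=H_{11}-G^2/(r^3Z)$, and then
\[
(r\Sigma')'=\frac{r(\Sigma+rX)/4-(X-Z)}{r^2-1}-X-\frac{G^2}{r^2Z}.
\]
This is \eqref{eq:ode} with $Q$ given by \eqref{eq:Q}. By continuity it also holds where $k_0=0$. Lemmas \ref{lem:max} and \ref{lem:quasi} now contradict each other.
\end{proof}

\section{The energy of non-shortest solutions}

\begin{lemma}\label{lem:fold}
Let a $1$-elastica in $\cR\cup\cR_0$ have $\cJ\le0$. Then:
\begin{enumerate}[\upshape(i)]
\item $\ell<2.45$;
\item if $x\le0$, then $\chi>0.45$;
\item if $\chi>0.45$, then $\En+2\Delta>15.9$.
\end{enumerate}
Moreover, every long $1$-elastica with two inflections satisfies $\En+2\Delta>16$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:locate}, an arc with $\cJ\le0$ is long and has $\eps<0.265$.

{\it Proof of} (ii). By \eqref{eq:hb}, $x\le0$ gives $1-\cos\psi\ge g/(g+|h|)$. Put $c=\cos\vt_p$ and $\varkappa=\sqrt{\eps+c}$, so that $|h|=2v\sin\vt_p/\varkappa$. Using $g\ge1.23v$ in \eqref{eq:hb}, we find
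\[
\chi\ge c+\frac{0.615(1-c^2)}{2\varkappa+1.23\varkappa^2}\ge c+\frac{0.615(1-c^2)}{1.356+3.173c}.
\]
In the last step we bounded $\varkappa$ by the tangent of $\sqrt{0.265+c}$ at $c=0$. The right-hand side exceeds $0.45$, since $0.0048-0.07185c+2.558c^2>0$.

{\it A bound on $k_0$.} Suppose $k_0>0$, and put $\Xi=[\sin\vt/k]$, $\omega=-\vt_0$ and $q=vk_0$. Then $Z<0$ and $X=\Xi-|Z|$. As $\det H\ge0$, \eqref{eq:det} gives
\[
2(1-\eps^2)G^2\le r(r\Xi-L)|Z|-(r^2-2)Z^2 .
\]
Maximising the right-hand side over $|Z|$, we obtain
\begin{equation}\label{eq:foldineq}
r\Xi-L\ge\sqrt{8(1-\eps^2)(1-2\eps^2)}\,|G|\ge2.5\Big(k_0+\frac1{k_0}+|k_1|+\frac1{|k_1|}\Big).
\end{equation}
Now $\Xi\le1/k_0+1/|k_1|$ and $|k_1|\ge k_0$, and $k\mapsto r/k-2.5(k+1/k)$ is decreasing. Hence $k_0^2+1\le0.4r$, that is,
\begin{equation}\label{eq:q}
q^2\le0.4-\eps .
\end{equation}
In particular $vq\le0.2$ and $\cos\omega=q^2-\eps\le0.4$. So $\sin\vt\ge0.916$ on $[\omega,\vt_*]$.

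{\it Proof of} (i). For either sign of $k_0$,
\[
Y=2\eps(k_0+|k_1|)\le2\big(0.2+\sqrt{\eps+\eps^2}\big)<1.56 .
\]
Combine this with \eqref{eq:Xbound}.

{\it Proof of} (iii) {\it and of the last claim.} We use \eqref{eq:Estar}, the bound $\vt_*\ge\pi/2+\eps$, and $k+1/k\ge2$ for $k>0$.

An arc with two inflections consists of a convex half period and a remainder of total curvature $2\vt_*-\Delta$. Hence, for any $\eps$,
\begin{equation}\label{eq:I}
\En+2\Delta\ge\En_*+4\vt_*\ge2\pi+\frac{2.396}v+7.866v+4v^2+1.49v^3 .
\end{equation}

A long arc with one inflection has $\vt_1=\Delta-\omega$ and
\begin{equation}\label{eq:extra}
\En=\En_*+\int_{\vt_1}^{\omega}\Big(|k|+\frac1{|k|}\Big)d\vt .
\end{equation}
If $\vt_1\le0$, this gives
\[
\En+2\Delta\ge\frac32\En_*+2\vt_*-\int_\omega^{\vt_*}\Big(|k|+\frac1{|k|}+2\Big)d\vt .
\]
Substituting $v|k|$ for $\vt$ bounds the last integral by $2.19\,(q^3/(3v)+q^2+vq)$. By \eqref{eq:q}, $q^3\le0.253-0.632\eps$. Therefore
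\begin{equation}\label{eq:II}
\En+2\Delta\ge1.82+\frac{3.409}v+12.26v+4.19v^2+2.23v^3 .
\end{equation}

If $\vt_1>0$, then $\Xi\le1/k_0$. Also $\vt_1\le2\arccos0.45-\arccos0.4$, so $\cos\vt_1\ge0.49$ and $v|k_1|\ge0.7$. With $L\ge5.24v$, inequality \eqref{eq:foldineq} improves \eqref{eq:q} to $q^2+(0.7+2\eps)q\le0.4-\eps$. This implies $q\le0.38-\eps$. By \eqref{eq:extra}, $\En+2\Delta\ge\En_*+4\omega\ge\En_*+4\vt_*-4.37q^2$, so
\begin{equation}\label{eq:III}
\En+2\Delta\ge2\pi-0.632+\frac{2.396}v+7.866v+7.32v^2+1.49v^3-4.37v^4 .
\end{equation}

The polynomial parts of \eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III} are convex in the relevant range, which is $v<0.515$ for the last two. Replace each by its tangent at $v=0.43$ and use $a/v+a'v\ge2\sqrt{aa'}$. The resulting lower bounds are $16.08$, $15.95$ and $15.92$.
\end{proof}

\begin{proposition}\label{prop:second}
Let $0<\Delta<2\pi$ and $y>0$. A member of $\cS$ which is not the shortest one satisfies {\upshape(i)--(iii)} of Lemma \ref{lem:fold}. If $x\le0$, it is not a minimiser.
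\end{proposition}

\begin{proof}
Let $\lambda(L_1)=\lambda(L_2)=1$ with $L_1<L_2$. By Rolle's theorem there is $L_f\in(L_1,L_2]$ with $\lambda'(L_f)\ge0$ and $\lambda'<0$ on $(L_f,L_2]$. For $L\in[L_f,L_2]$, dilate $\gamma_L$ to a $1$-elastica $\hat\gamma_L$. Its chord $\sqrt{\lambda(L)}\,P$ shrinks as $L$ increases. By Lemma \ref{lem:path}, Lemma \ref{lem:fold} applies to $\hat\gamma_{L_f}$. This gives (i) and (ii), and shows that all these arcs have chords shorter than $2.45$.

Assume now that $\chi>0.45$. We first show that all $\hat\gamma_L$ are long. Otherwise there is a first $L>L_f$ with $u=0$. That arc is a half period with $\psi=0$, $X=X_*$ and $Y=4\sqrt{1+r\chi}/r$. If $X_*\le0$, then $r<1.6$ and $Y>2.5$, which is impossible. If $X_*>0$, then $X_*/Y$ has positive $r$-derivative, by \eqref{eq:Xstar}. Here $\det H<0$, $H_{11}=\partial_rX_*$ and $H_{12}=\partial_rY$. As $\dot P$ is a negative multiple of $P$, the vector $\dot J=H^{-1}\dot P$ has positive second component $\dot J_2$. Hence $\dot u=-\sigma\dot J_2/(2k_0)<0$. This is impossible at a first zero of a negative function.

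By \eqref{eq:var}, $\En[\hat\gamma_L]$ increases while $X>0$. So it suffices to prove $\En+2\Delta>15.9$ at $L_f$, which is Lemma \ref{lem:fold}, and at those $L$ for which $X\le0$. Arcs with two inflections are also covered by Lemma \ref{lem:fold}. So let $X\le0$ and $k_0>0$, and put $\omega=-\vt_0$.

If $\omega\le\pi/2$, then $X_*\le X\le0$ and $k_0\ge1$, so $Y\ge4/r>2.5$, which is impossible. Hence $[\vt_1,\omega]$ contains $[\Delta-\pi/2,\pi/2]$, where $|k|\ge1$. Therefore
\[
\En=2\B-rX\ge2\B_*+2(\pi-\Delta)>16-2\Delta .
\]
This proves (iii).

Finally let $x\le0$, so that $\ell<2.45$ and $\chi>0.45$. The circular arc of radius $0.7$ that turns clockwise from $T_0$ to $T_1$ has chord $(-1.4\sigma,0)$. We make it admissible by inserting segments with total vector $P+(1.4\sigma,0)$. If this vector points along a tangent of the arc, one segment suffices. Its length is at most
\[
\sqrt{\ell^2+1.96\sigma^2}\le2.45+0.4\sigma^2\le2.45+0.148\Delta .
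\]
Otherwise we use two segments along $T_0$ and $T_1$, of total length at most $1.4\tan\frac\Delta2$. For $\Delta\le2\arccos0.45$, the resulting curve satisfies
\[
\En+2\Delta\le4\pi+0.129(2\pi-\Delta)+\max\{2.45+0.148\Delta,\ 1.4\tan\tfrac\Delta2\}<4\pi+3.31 .
\]
Since $4\pi+3.31<15.9$, it has less energy than $\gamma_{L_2}$.
\end{proof}

\section{Symmetric data and parallel tangents}\label{sec:special}

\begin{lemma}\label{lem:back}
Let $0\le\Delta<2\pi$ and $y=0$. If $x<0$ and $x\le-2\sigma$, then no minimiser has turning $\Delta$.
\end{lemma}

\begin{proof}
Put $k_a(\theta)=\sqrt{1+a\cos\theta}$. As $a$ runs through $[0,1)$, the integral $\int_{\Delta/2}^{2\pi-\Delta/2}(\cos\theta/k_a)\,d\theta$ decreases from $-2\sigma$ to $-\infty$. Choose $a$ so that it equals $x$. The elastica with curvature $-k_a$ and turning $\Delta-2\pi$ is admissible, and its energy is $-ax+4\int_{\Delta/2}^\pi k_a\,d\theta$.

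Suppose $\gamma$ is a minimiser of turning $\Delta$, and apply \eqref{eq:cal} with $J=ae_1$. If $\theta$ reaches $\pm\pi$, then $\int k_a|d\theta|\ge2\int_{\Delta/2}^\pi k_a\,d\theta$. Also \eqref{eq:cal} is strict, because $k$ vanishes somewhere. So $\gamma$ has larger energy, a contradiction.

Otherwise the range of $\theta$ is $[\theta_-,\theta_+]\subset(-\pi,\pi)$, and by symmetry we may assume $\theta_+\ge-\theta_-$. Since $P$ points along $-e_1$, we have $\theta_+-\theta_->\pi$. The angle covers $[\Delta/2,\theta_+]$ twice. Its remaining variation is at least $-2\theta_->2(\pi-\theta_+)$, and there $k_a\ge k_a(\theta_+)$. Hence $\int k_a|d\theta|>2\int_{\Delta/2}^\pi k_a\,d\theta$, again a contradiction.
\end{proof}

\begin{proposition}\label{prop:sym}
Let $0<\Delta<2\pi$ and $y=0$. Every minimiser of turning $\Delta$ is convex or wavelike with $\tau=0$. There are at most two of them, and at most one if $x\le0$ or $x\ge5/2$.
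\end{proposition}

\begin{proof}
By \eqref{eq:add}, a non-convex minimiser has either $\tau=0$ and $K<p<2K$, or $p=p_1$ and $m>m_0$.

In the latter case $r<1.6$, $b=0$ and $x=-2\sigma/U$, where $U=-u$. Lemma \ref{lem:back} gives $U>1$. Since $U+|\delta|\le\sqrt{1+r}<2$, both end curvatures are negative, and the arc has two inflections. As $|\psi|\le\vt_*-\Delta/2$, the identity $U^2+\delta^2=1+r\chi\cos\psi$ forces $\chi>0$ and $U-1\le r\chi/2$. Take the clockwise unit circular arc from $T_0$ to $T_1$, and add two equal segments at its ends, of total length $2\sigma(1-1/U)/\chi\le r$. This curve is admissible and has energy at most $4\pi-2\Delta+r$. But our arc has $\En\ge2(4\vt_*-\Delta)\ge4\pi-2\Delta+8/r$. So this case does not occur.

The convex solution, if it exists, is unique and hence symmetric. It has $J=ae_1$, where $x=I(a):=\int_{-\Delta/2}^{\Delta/2}(\cos\theta/k_a)\,d\theta$, and $I$ is strictly decreasing. The arcs with $\tau=0$ and $K<p<2K$ form a branch parametrised by $r\in(1,r_+)$, with chord $g(r)=2X_*-I(r)$. Here $r_+=\infty$ if $\chi\ge0$. If $\chi<0$, then $r_+=-1/\chi$ and $g(r_+)=I(r_+)=X_*(r_+)$.

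By \eqref{eq:w''} and \eqref{eq:Xbound}, $g$ is strictly increasing where $\eps\ge0.265$, and lies in $(0,1.884)$ where $\eps\le0.265$. So the branch has no solution for $x\ge5/2$, and at most one for $x\le0$. If $x\le0$ and a convex solution exists, then $\chi<0$ and $g(r_+)\le x$. In that case $g<x$ on the whole branch.

Let $x>0$, and put $\Sigma=A-rx$ on the branch, so that $\Sigma'=g-x$. By \eqref{eq:H}, equation \eqref{eq:ode} holds with
\[
Q=3rx-\frac{4x}r-\frac{8\sigma}{r\sqrt{1+\chi r}},
\]
which is strictly concave. By Lemma \ref{lem:max}, $\Sigma$ has at most one critical point with $\Sigma''\le0$. Between two minimisers on the branch, $\Sigma$ has a local maximum. So the branch carries at most two minimisers.

If the convex solution exists, then $\Sigma'<0$ near $r_+$. Indeed, $g\to0$ if $\chi\ge0$, while $g(r_+)\le x$ and $g'\to+\infty$ if $\chi<0$. Two minimisers on the branch would then produce a second critical point with $\Sigma''\le0$, at or beyond the larger one. So there are at most two minimisers in all.
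\end{proof}

Now let $\Delta=0$. For each $P$ there is exactly one convex $1$-elastica of turning $2\pi$ with the given data. Its vector $J$ is a non-positive multiple of $P$, with $|J|<1$. Running through its tangent angles in the opposite order gives one of turning $-2\pi$. We call these two curves the \emph{loops}. By Theorem \ref{thm:SS}, they are the only possible minimisers of non-zero turning. By \eqref{eq:var}, their common energy $\En_\circ(\ell)$ is increasing and satisfies
\begin{equation}\label{eq:loop}
4\pi\le\En_\circ(\ell)\le4\pi+\ell .
\end{equation}

\begin{proposition}\label{prop:par}
Let $\Delta=0$. There is at most one minimiser of turning $0$. If it exists, and if some $1$-elastica in $\cR_0$ with the same data has $\En<15.9$, then the two coincide.
\end{proposition}

\begin{proof}
If $y=0$, the unique minimiser for $x>0$ is the segment. For $x=0$ the minimisers are the two circles, by Fenchel's inequality. For $x<0$ Lemma \ref{lem:back} applies.

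Let $y>0$. By \eqref{eq:add}, a minimiser of turning $0$ is a full period or belongs to $\cR_0$. A weakly reduced full period has $\ell=2X_*<1.7$ and $\En=2\En_*>17$, so it is excluded by \eqref{eq:loop}.

Call a $1$-elastica in $\cR_0$ \emph{cheap} if $\ell\ge2.45$ or $\En<15.9$. Minimisers are cheap by \eqref{eq:loop}, and cheap arcs have $\cJ>0$ by Lemma \ref{lem:fold}. Suppose two distinct cheap arcs have the same chord $P$. By the inverse function theorem they perturb to two distinct members of $\cS(\Delta,P)$ for small $\Delta>0$. Apply Proposition \ref{prop:second} to the longer one and let $\Delta\to0$. We get $\ell<2.45$, and $\En\ge15.9$ for one of the two arcs. This is a contradiction.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:synthesis}]
Put $M(\Delta,\ell,\beta)=\min_{L>\ell}\En[\gamma_L]$. As $L\to\infty$, we have $\En[\gamma_L]\to\infty$. The same holds as $L\to\ell$, since otherwise a subsequence would converge in $C^1$ to a segment, whereas $T_0\ne T_1$. Both limits are locally uniform in the data, so $M$ is continuous. By Lemma \ref{lem:path}, the minimum is attained in $\cS$, and $M$ is strictly increasing in $\beta$.

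By Theorem \ref{thm:SS}, the least energy is the smaller of $M(\Delta,\ell,\beta)$ and $M(2\pi-\Delta,\ell,\pi-\beta)$. Their difference is strictly increasing in $\beta$. This defines $\beta_c$ and proves (a).

For $\beta\ge\pi/2$, part (b) follows from Proposition \ref{prop:second}. Let $\beta\le\pi/2$. Of two consecutive solutions of $\lambda(L)=1$, at least one has $\lambda'\ge0$. By Lemma \ref{lem:path} and Proposition \ref{prop:count}, at most one solution has this property. So there are at most three solutions. If there are three, the outer two have $\lambda'<0$. Since $\partial_L\En[\gamma_L]=1-\lambda(L)$, the middle one then has larger energy than both.

If $\ell\ge5/2$, then $\cS$ is a single curve by Proposition \ref{prop:second}, and it has $\cJ>0$ by Lemma \ref{lem:fold}. So $M$ is analytic, with $\partial_\beta M=4\delta>0$. If $\beta_c=\pi$, compactness would give a minimiser of turning $\Delta$ at $\beta=\pi$, contrary to Lemma \ref{lem:back}. By symmetry, $\beta_c\ne0$. The implicit function theorem completes the proof of (c).
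\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Take $\lambda=1$. If $\Delta\neq0$, the minimisers correspond to those in $\A(\Delta,(x,y))$ and in $\A(2\pi-\Delta,(-x,y))$. By Theorem \ref{thm:synthesis} and Proposition \ref{prop:sym}, each class contains at most two. A class whose chord has non-positive first coordinate contains at most one, and so does either class when $\ell\ge5/2$. If $\Delta=0$, there are at most the two loops and one further minimiser, by Proposition \ref{prop:par}. This proves the upper bounds.

To find three minimisers, fix $\ell>0$ and $\Delta=0$. As $\beta\to0$, the least energy tends to $\ell<\En_\circ(\ell)$. So for small $\beta$ the minimiser has turning $0$. At $\beta=\pi$ the loops are the minimisers, by Lemma \ref{lem:back}. By compactness both alternatives are closed conditions on $\beta\in(0,\pi]$, so they hold simultaneously for some $\beta$.

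To find two minimisers of the same turning, take $\Delta=\pi$ and $P=(\ell,0)$, and use the notation of Proposition \ref{prop:sym}. Let $\En_0$ be the energy of the arc on the branch with $g=0$. The only candidate of turning $-\pi$ is the mirror image of the arc with $g=-\ell$. By \eqref{eq:var} and $r>1$, its energy exceeds $\En_0+\ell$. Inserting a segment at the midpoint of the arc with $g=0$ gives an admissible curve of energy $\En_0+\ell$. So all minimisers have turning $\pi$.

For $\ell\ge5/2$ the minimiser is convex, with $k_0=1$. As $\ell\to0$, the energy of the convex solution tends to infinity, by \eqref{eq:cal} with $J=e_1/\ell$. So for small $\ell$ the minimisers lie on the branch, where $k_0=-1$. By compactness, both types are minimal for some $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
By \cite[Theorem 1.2]{MW}, only wavelike arcs with $1/2<m<m_0$ need to be considered. Subarcs of a unique minimiser are unique minimisers. So it suffices to study the arc between consecutive vertices, with $\lambda=1$. It belongs to $\cR_0$, has energy $\En_*$, and has endpoint distance
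\[
\ell_*=\big(X_*^2+16\eps+16\eps^2\big)^{1/2}.
\]
The series \eqref{eq:Estar} shows that $\En_*$ is convex in $v$. It takes the values $13.56\ldots$, $12.49\ldots$ and $10.60\ldots$ at $\eps=0.04$, $0.05$ and $2m_0-1$.

On $[0.05,2m_0-1]$ we therefore have $\En_*<4\pi\le\En_\circ(\ell_*)$. On $(0,0.05]$, $\En_*$ decreases and $\ell_*$ increases. At $\eps=0.04$ we have $\ell_*<0.95$, so $\En_*>4\pi+\ell_*\ge\En_\circ(\ell_*)$. Hence $\En_*-\En_\circ(\ell_*)$ changes sign exactly once, at some $\eps_c\in(0.04,0.05)$. Put $m_c=(1+\eps_c)/2$.

For $m<m_c$ the loops have less energy than the arc. For $m\ge m_c$ we have $\En_*<15.9$, so by Proposition \ref{prop:par} the arc and the two loops are the only possible minimisers. The arc has strictly less energy than the loops if $m>m_c$, and the same energy if $m=m_c$.
\end{proof}

\end{document}
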